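# $\widehat G_2$ and $\widehat{sp}(4)$ fusion coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit formula, free of cancellations, is given for all $\widehat G_2$ fusion coefficients and their threshold levels, together with a one-line formula for $\widehat{sp}(4)$. This completes rank two. Both follow from a result valid for every simple Lie algebra of rank at least two: the couplings with a given threshold level are counted by polynomial invariants of a subalgebra of smaller semisimple rank. The $\widehat{su}(3)_k$ formula of Bégin, Mathieu and Walton is its simplest case.

---

The Verlinde formula [1] and the Kac–Walton algorithm [2] determine every WZNW fusion coefficient, but both involve cancellations. Manifestly non-negative expressions were found for $su(2)$ in [3], and for $su(3)$ by Bégin, Mathieu and Walton [4] (see also [5]). An $su(4)$ rule was proposed in [6], and Fei [7] has recently obtained a lattice-point rule, with threshold levels, for all $su(N)$. Much less is known for the other algebras. The $sp(4)$ inequalities of [8] were derived from two conjectures, and [9] treats a multiplicity-free family of $sp(4)$ weights. For $G_2$ we know of no such expression, even a conjectural one. Here we extend the result of [4] to a statement about all simple Lie algebras, and use it to solve $sp(4)$ and $G_2$ for all weights and levels.

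We first fix the notation. Let $g$ be a simple Lie algebra with highest root $\theta$, normalized by $(\theta,\theta)=2$. Three dominant weights $\lambda,\mu,\nu$ will also be written $\lambda^{(1)},\lambda^{(2)},\lambda^{(3)}$, with Dynkin labels $\lambda^{(p)}_j$. Throughout, $\{p,q,r\}=\{1,2,3\}$ and $\ell_p=(\lambda^{(p)},\theta)$. The fusion coefficient $N^{(k)}_{\lambda\mu\nu}$ is the multiplicity of the scalar in the triple product at level $k$, and is set to zero if $k<\max\ell_p$. Each coupling appears at a threshold level and persists above it [10]. If $M(k)$ couplings have threshold exactly $k$, then

$$M(k)=N^{(k)}_{\lambda\mu\nu}-N^{(k-1)}_{\lambda\mu\nu},\qquad N^{(k)}_{\lambda\mu\nu}=\sum_{k_0=\max\ell_p}^{k}M(k_0).\tag{1}$$

The sum over all $k_0$ is the tensor product coefficient. From now on $k\ge\max\ell_p$.

In these terms the $su(3)$ result of [4] says that $M(k)=1$ if the two numbers $d_j=(\lambda+\mu+\nu,\omega^j)-k$ are integers with

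$$0\le d_j\le\min(\lambda_j,\mu_j,\nu_j),\qquad j=1,2,\tag{2}$$

and that $M(k)=0$ otherwise. Here the $\omega^j$ are the fundamental weights.

We now state the general result. Let $g\ne su(2)$. The scalar product with $\theta$ defines a grading $g=g_{-2}\oplus\cdots\oplus g_2$, in which $g_{\pm2}$ is spanned by the root vector $E_{\pm\theta}$. Let $G$ be the simply connected group of $g$, and $G_0$ the connected subgroup with Lie algebra $g_0$. An element $\gamma\in G_0$ acts on $g_2$ by a scalar $\theta(\gamma)$. Let $V_p$ be the irreducible $g$-module of highest weight $\lambda^{(p)}$, with highest vector $v_p$, and let $U_p$ be the $g_0$-module generated by $v_p$. Finally, put $J=\{j:(\alpha_j,\theta)=1\}$. This set has two elements for $su(N)$ and one otherwise.

*The number $M(k)$ is the dimension of the space of polynomials $F(x;u_1,u_2,u_3)$ on $g_{-1}\times U_1\times U_2\times U_3$, linear in each $u_p$, such that*

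$$\begin{aligned}&F(\gamma x;\gamma u_1,\gamma u_2,\gamma u_3)=\theta(\gamma)^kF(x;u_1,u_2,u_3)&&\text{for }\gamma\in G_0,\\&\deg_tF(x+tE_{-\alpha_j};u_1,u_2,u_3)\le\lambda^{(p)}_j&&\text{when }u_p=v_p\quad(j\in J,\ p=1,2,3).\end{aligned}\tag{3}$$

The first condition makes $F$ homogeneous in $x$, of degree

$$d=\ell_1+\ell_2+\ell_3-2k.\tag{4}$$

For $su(3)$ the group $G_0$ is a torus, $F$ is the monomial $x_1^{d_1}x_2^{d_2}$, and (3) is exactly (2).

For the other two algebras of rank two, number the simple roots so that $J=\{1\}$ and write $\lambda^{(p)}=(a_p,b_p)$. For $sp(4)$, $(1,0)$ is then the four-dimensional representation and $\ell_p=a_p+b_p$. If $a_1+a_2+a_3$ is odd there are no couplings. Otherwise

$$sp(4):\quad M(k)=\max\Big\{0,\ d+1-\sum_{p=1}^3\max\Big(0,\ d-a_p,\ \frac{a_1+a_2+a_3}{2}+b_p-k\Big)\Big\}.\tag{5}$$

For $G_2$, $(1,0)$ is the adjoint representation and $\ell_p=2a_p+b_p$. The answer is expressed through triangular arrays of six non-negative integers,

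$$\Gamma=\begin{matrix}&&n_1&&\\&m_2&&m_3&\\n_3&&m_1&&n_2\end{matrix}\tag{6}$$

The figure contains four *small triangles*, namely $\{m_1,m_2,m_3\}$ and the three $\{n_p,m_q,m_r\}$. Its perimeter consists of six *segments* $\{n_p,m_q\}$, $p\ne q$. Write $|\Gamma|$ for the sum of the entries. For $\kappa\ge0$, we call $\Gamma$ a *diagram of order* $\kappa$ if either

- $|\Gamma|=\kappa$ and its non-zero entries lie in one small triangle, or
- $|\Gamma|>\kappa$ and its non-zero entries lie on one segment.

A negative order is to be read as $0$ if it is even and as $1$ if it is odd. Define

$$A_p(\Gamma)=m_q+m_r+2n_p+n_q+n_r,\qquad B_p(\Gamma)=2m_p+m_q+m_r+3n_q+3n_r.\tag{7}$$

*For $G_2$, $M(k)$ is the number of pairs $(s,\Gamma)$, with $s$ an integer, such that*

$$\begin{aligned}&0\le s\le\min(b_1,b_2,b_3),\\&\Gamma\text{ is a diagram of order }k-a_1-a_2-a_3-s,\\&2k-\ell_q-\ell_r-A_p(\Gamma)\in2\mathbf Z_+,\qquad b_q+b_r-2s-B_p(\Gamma)\in2\mathbf Z_+\qquad(p=1,2,3).\end{aligned}\tag{8}$$

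Here $\mathbf Z_+=\{0,1,2,\dots\}$. With (1), this gives every $\widehat G_2$ fusion coefficient.

As an example, take the $G_2$ weights $\lambda=\mu=(1,1)$ and $\nu=(1,2)$, for which $k\ge4$. No array meets the conditions on $B_p(\Gamma)$ when $s=1$. When $s=0$ three arrays do, and their non-zero entries are

$$m_3=1;\qquad n_3=1;\qquad m_1=m_2=1.$$

The order is $k-3$. The first two arrays have $|\Gamma|=1$, which forces $k=4$. The third does not lie on a segment, which forces $k=5$. The conditions on $A_p(\Gamma)$ hold in each case, so the threshold levels are $\{4,4,5\}$. This agrees with the Kac–Walton algorithm: the $\mathbf{189}$ occurs three times in $\mathbf{64}\otimes\mathbf{64}$, and at level 4 one copy is cancelled by the weight $(2,2)$.

We turn to the derivations, beginning with (3). Let $\mathrm{Bun}$ be the smooth stack of $G$-bundles on the projective line. Fix distinct points $z_1,z_2,z_3\in\mathbf C$ and put $V=V_1\otimes V_2\otimes V_3$. Attaching $V_p$ to the fibre over $z_p$ defines a vector bundle $\mathcal V$ on $\mathrm{Bun}$. We use two known theorems. The Picard group of $\mathrm{Bun}$ is infinite cyclic, generated by the level-one line bundle $\Theta$ [11]. Moreover, if $k\ge0$ and all $\ell_p\le k+1$, then [11,12]

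$$\dim H^0(\mathrm{Bun},\Theta^k\otimes\mathcal V^*)=N^{(k)}_{\lambda\mu\nu},\qquad H^1(\mathrm{Bun},\Theta^k\otimes\mathcal V^*)=0.\tag{9}$$

This includes the case where some $\ell_p=k+1$. The shifted weight then lies on an affine wall, and all cohomology vanishes by Teleman's Borel–Weil–Bott theorem [12]. We shall restrict sections to the divisor of non-trivial bundles. For $su(N)$, the order along this divisor is also how thresholds are measured in [7].

The $G$-bundles on the line are labelled by the dominant elements $\eta$ of the coroot lattice [13]. The stratum labelled $\eta$ has codimension equal to the dimension of $H^1$ of the adjoint bundle, which is

$$\sum_{\alpha>0}\max\big(0,\langle\alpha,\eta\rangle-1\big).$$

This counts the affine walls strictly separating $0$ from $\eta$. It is therefore the length of the shortest element in the double coset, under the finite Weyl group, of the translation by $\eta$. Any non-empty reduced word for that element begins and ends with the affine reflection $s_0$. So the codimension is $0$ for $\eta=0$, is $1$ for $\eta=\theta^\vee$, and is at least $3$ otherwise.

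The non-trivial bundles thus form an irreducible divisor $D$. Its complement $BG$ has trivial Picard group, so the effective class $\mathcal O(D)$ generates the Picard group of $\mathrm{Bun}$ and equals $\Theta$. We remove the strata of codimension at least 3, which changes neither $H^0$ nor $H^1$ of a vector bundle. Then $D$ consists of a single bundle $\mathcal E$, with adjoint bundle $\bigoplus_n g_n\otimes\mathcal O(-n)$. Its automorphism group is $G_0\ltimes\exp\mathfrak a$, where

$$\mathfrak a=g_{-1}\otimes\langle1,z\rangle\ \oplus\ g_{-2}\otimes\langle1,z,z^2\rangle$$

acts on $V$ by evaluation at the $z_p$. The fibre of $\Theta$ at $\mathcal E$ is the normal line $g_2\otimes H^1(\mathcal O(-2))$, on which the automorphism group acts through the character $\theta$.

The case $k=0$ of (3) is trivial. For $k\ge1$, apply (9) at levels $k$ and $k-1$ to the exact sequence

$$0\to\Theta^{k-1}\otimes\mathcal V^*\to\Theta^k\otimes\mathcal V^*\to(\Theta^k\otimes\mathcal V^*)|_D\to0.$$

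Sections over $D$ are the invariants of the automorphism group in the fibre. Hence

$$M(k)=\dim\mathrm{Hom}_{G_0}\big(V/\mathfrak aV,\ \theta^k\big).\tag{10}$$

It remains to compute $V/\mathfrak aV$. A quadratic polynomial takes arbitrary values at three points. Dividing by the second summand of $\mathfrak a$ therefore replaces each $V_p$ by $\bar V_p=V_p/E_{-\theta}V_p$. The elements of $g_{-1}$ commute on $\bar V_p$, which is thus a module over the symmetric algebra $S$ of $g_{-1}$. Now $V_p$ is the quotient of the generalized Verma module induced from $U_p$ by the submodule generated by the singular vectors $E_{-\alpha_j}^{\lambda_j^{(p)}+1}v_p$, $j\in J$. So $\bar V_p$ is the quotient of $S\otimes U_p$ by the $S$-submodule generated by the $G_0$-translates of

$$E_{-\alpha_j}^{\lambda^{(p)}_j+1}\otimes v_p,\qquad j\in J.\tag{11}$$

The values of a linear polynomial at three points obey one linear relation, with three non-zero coefficients. Dividing by the first summand of $\mathfrak a$ therefore identifies the three actions of $g_{-1}$, up to non-zero constants. These constants are removed by rescaling the graded pieces of each $\bar V_p$, an operation that commutes with $G_0$. We obtain

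$$V/\mathfrak aV\simeq\bar V_1\otimes_S\bar V_2\otimes_S\bar V_3,$$

which is $S\otimes U_1\otimes U_2\otimes U_3$ modulo the three sets of relations (11). The graded dual of $S$ is the space of polynomials on $g_{-1}$, with $S$ acting by differentiation. A linear form counted by (10) is thus a polynomial $F$ obeying the first condition of (3), and the relations (11) become the second. This proves (3).

For $sp(4)$ and $G_2$ the semisimple part of $G_0$ is $SL_2$, and $U_p=\mathrm{Sym}^{b_p}\mathbf C^2$. Setting $u_p=l_p^{\,b_p}$ turns $F$ into an $SL_2$-invariant polynomial of degree $d$ in $x$ and degree $b_p$ in a vector $l_p\in\mathbf C^2$. We write $(l\,l')$ for the determinant of two vectors.

For $sp(4)$ we have $g_{-1}=\mathbf C^2$, with highest vector $E_{-\alpha_1}$. The invariants are spanned by the monomials

$$\prod_p(x\,l_p)^{c_p}(l_ql_r)^{e_p},\qquad \sum_pc_p=d,\qquad e_p=c_p-\tfrac12(d+b_p-b_q-b_r),$$

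with $c_p,e_p\in\mathbf Z_+$. By (4), $\frac12(d+b_p-b_q-b_r)=\frac12(a_1+a_2+a_3)+b_p-k$, so $a_1+a_2+a_3$ must be even. Fix three pairwise independent vectors $l_p$. An invariant is determined by the resulting binary form in $x$. The monomials span all forms of degree $d$ that vanish at each $l_p$ to order at least $\frac12(d+b_p-b_q-b_r)$. The second condition in (3) asks in addition for vanishing to order at least $d-a_p$. Counting binary forms with these zeros gives (5).

For $G_2$, $g_{-1}$ is the space of binary cubic forms $c$, and its highest vector $E_{-\alpha_1}$ is a cube. Let $I(d,a,b)$ be the space of invariants $F(c;l_1,l_2,l_3)$ of degrees $d,b_1,b_2,b_3$ that have degree at most $a_p$ in $t$ under the substitution $c\mapsto c+t\,(l_p\,\cdot\,)^3$. By (3), $M(k)=\dim I(d,a,b)$. We shall also label this space by the equivalent data

$$A_p=2a_p+b_p-d,\qquad B_p=b_q+b_r,\qquad\kappa=\tfrac12(b_1+b_2+b_3-d).\tag{12}$$

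These labels add under multiplication, and $A_p\equiv B_p \pmod 2$. When $d$ is given by (4), $A_p=2k-\ell_q-\ell_r$ and $\kappa=k-a_1-a_2-a_3$.

We compute $\dim I(d,a,b)$ in three steps. We restrict the invariants to a two-dimensional torus, construct a basis for a space containing the restrictions, and show that every basis element is a restriction.

For the first step, write $l=(x,y)$, and put $c_0(l)=3x^2y-y^3$ and $l(\phi)=(\cos\phi,\sin\phi)$. Define the restriction of $F$ to be

$$\widetilde F(\phi)=F\big(c_0;l(\phi_1),l(\phi_2),l(\phi_3)\big),\qquad\phi_1+\phi_2+\phi_3=0.\tag{13}$$

Let $\Pi=c(l_1,l_2,l_3)$ be the polarized cubic. It is an irreducible polynomial, and its value at $c_0$ and the $l(\phi_p)$ is $\sin(\phi_1+\phi_2+\phi_3)$. A generic cubic is equivalent to $c_0$, and a generic vector is proportional to $l(\phi)$ for some complex $\phi$. So a generic point of $\Pi=0$ can be brought to the form (13) by $SL_2$ and rescalings. It follows that $\widetilde F=0$ exactly when $\Pi$ divides $F$. Since $\Pi$ is unchanged by the three substitutions above, the kernel of restriction is

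$$\Pi\cdot I\big(d-1,\,a,\,b-(1,1,1)\big).\tag{14}$$

The second factor has labels $A_p$, $B_p-2$, $\kappa-1$.

Let $\mathcal T(A,B,\kappa)$ be the space of linear combinations of exponentials $e^{i\xi\cdot\phi}$, with $\xi\in\mathbf Z^3$ and $\sum\xi_p=0$, that satisfy the following conditions:

(i) all exponents have $\xi_p\equiv A_p\pmod2$;

(ii) the function has parity $(-1)^\kappa$ under $\phi\mapsto-\phi$, and vanishes to order at least $\kappa$ at $\phi=0$;

(iii) all exponents have $|\xi_p|\le A_p$ and $|\xi_q-\xi_r|\le B_p$.

We claim that $\widetilde F\in\mathcal T(A,B,\kappa)$. Before the constraint on $\phi$ is imposed, (13) is a combination of terms $e^{iu\cdot\phi}$ with $|u_p|\le b_p$ and $u_p\equiv b_p\pmod 2$. The rotation by $2\pi/3$ fixes $c_0$, so 3 divides $u_1+u_2+u_3$. We may thus replace $u$ by the integer vector $\xi_p=\frac13(2u_p-u_q-u_r)$. This gives (i) and the second half of (iii).

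For $\gamma\in GL_2$, the invariance and homogeneity of $F$ give

$$F(c\circ\gamma^{-1};\gamma l_1,\gamma l_2,\gamma l_3)=(\det\gamma)^{\kappa-d}F(c;l_1,l_2,l_3).$$

The choice $\gamma=\mathrm{diag}(1,-1)$ sends $c_0$ to $-c_0$ and yields the parity. For $\gamma=\mathrm{diag}(1,1/\epsilon)$, the vectors $\gamma\,l(\epsilon\phi_p)$ stay bounded as $\epsilon\to0$, while $c_0\circ\gamma^{-1}=O(\epsilon)$. Hence $\widetilde F(\epsilon\phi)=O(\epsilon^\kappa)$, which proves (ii).

Finally, shift $\phi$ by $\tau(2,-1,-1)$. This multiplies $e^{i\xi\cdot\phi}$ by $R^{\xi_1}$, where $R=e^{3i\tau}$, and we let $R\to\infty$. Rotate all the arguments of $F$ through the complex angle $\tau$. Then $l_2$ and $l_3$ become independent of $R$. In the coordinates $\zeta_\pm=x\pm iy$, the first vector becomes $R\,l'$ with $l'=(e^{i\phi_1},R^{-2}e^{-i\phi_1})$. The cubic becomes a constant multiple of

$$R^{-1}\zeta_+^3-R\,\zeta_-^3=R^{-1}\big(c'+t\,(l'\,\cdot\,)^3\big),\qquad c'=O(1),\quad t=O(R^2).$$

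Therefore $\widetilde F=O(R^{\,b_1-d+2a_1})$, that is, $\xi_1\le A_1$. Parity and permutation symmetry give the rest of (iii).

The second step is the construction of a basis of $\mathcal T(A,B,\kappa)$. Its shape was suggested by the theta bases of [14], although nothing from that theory is needed. Condition (ii) is unchanged when a negative $\kappa$ is replaced by $0$ or $1$ according to its parity, so let $\kappa\ge0$. To a diagram $\Gamma$ of order $\kappa$ we attach a product $P_\Gamma$. For each $p$, it contains $m_p$ sines or cosines of $\phi_q-\phi_r$, and $n_p$ sines or cosines of $3\phi_p$. Exactly $\kappa$ of the factors are sines, chosen once and for all in any way.

Then $P_\Gamma$ satisfies (ii), and its exponents have $\xi_p\equiv A_p(\Gamma)\equiv B_p(\Gamma)\pmod 2$. Call the maxima of $|\xi_p|$ and $|\xi_q-\xi_r|$ over the exponents of a function its six *widths*. The widths of $P_\Gamma$ are $A_p(\Gamma)$ and $B_p(\Gamma)$. We shall show that

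$$\{P_\Gamma:\ A_p-A_p(\Gamma)\in2\mathbf Z_+,\ B_p-B_p(\Gamma)\in2\mathbf Z_+\text{ for all }p\}\ \text{ is a basis of }\mathcal T(A,B,\kappa).\tag{15}$$

We study the two widths with $p=1$; the others follow by symmetry. Write $e^{i\xi\cdot\phi}=X^{\xi_1}Y^{\xi_2-\xi_3}$, so that these widths are the degrees in $X$ and $Y$. Up to a constant, each factor of $P_\Gamma$ is $Q\mp Q^{-1}$, with $Q$ as follows.

| entry | $m_1$ | $n_3$ | $m_2$ | $n_1$ | $m_3$ | $n_2$ |
|---|---|---|---|---|---|---|
| $Q$ | $Y^2$ | $XY^3$ | $XY$ | $X^2$ | $XY^{-1}$ | $XY^{-3}$ |

Let $W$ be one of $X,Y$, and $Z$ the other. If $W=X$ put $f=m_1$ and $\sigma=3$. If $W=Y$ put $f=n_1$ and $\sigma=1$. Consider all diagrams of order $\kappa$ for which $P_\Gamma$ has a given degree $w$ in $W$, and set $\delta=\max(0,\kappa-w)$. The coefficient of $W^w$ in $P_\Gamma$ is a monomial $Z^z$ times $f$ factors $Z^2\mp Z^{-2}$. There are at most $w$ other factors in $P_\Gamma$, so at least $\delta$ of these $f$ factors are sines. We claim that $(f,z)$ runs exactly once through the following pairs:

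$$f=\delta,\quad|z|\le\sigma w,\quad z\equiv w\ (\mathrm{mod}\ 2);\qquad\qquad f>\delta,\quad z=\pm\sigma w.\tag{16}$$

Suppose first that $f>0$. Every entry that shares a small triangle with $f$ has factors of degree one in $W$, so $|\Gamma|=f+w$. If $f>\delta$, then $|\Gamma|>\kappa$ and $\Gamma$ lies on a segment, which gives $z=\pm\sigma w$. If $f=\delta$, then $|\Gamma|=\kappa$. The other $w$ units are then shared between two consecutive members of the chain $n_3,m_2,m_3,n_2$ (for $W=X$) or $m_2,m_3$ (for $W=Y$). Along either chain the contribution of a unit to $z$ decreases from $\sigma$ to $-\sigma$ in steps of two. Each allowed $z$ therefore occurs once.

The remaining case is $f=\delta=0$, where $w\ge\kappa$. By the symmetry $2\leftrightarrow3$ we may take $z\ge0$, and then $n_2=0$. There are four possibilities.

- $W=X$ and $n_3>0$. Only $m_2$ can accompany $n_3$, so $n_3=\frac12(z-w)$ and $m_2=\frac12(3w-z)$. This covers $w<z\le3w$.
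- $W=X$ and $n_3=0$. Then $m_3=\frac12(w-z)-n_1$, $m_2=m_3+z$ and $|\Gamma|=w-n_1$. We have a diagram exactly when $n_1=\min\big(\frac12(w-z),\,w-\kappa\big)$. This covers $z\le w$.
- $W=Y$ and $m_3>0$. Then $\Gamma$ lies in the inner triangle, with $m_1=w-\kappa$, $m_3=\kappa-\frac12(w+z)$ and $m_2=m_3+z$. This covers $z<2\kappa-w$.
- $W=Y$ and $m_3=0$. Then $m_2=z-n_3$, $m_1=\frac12(w-z)-n_3$ and $|\Gamma|=\frac12(w+z)-n_3$. We have a diagram exactly when $n_3=\min\big(z,\,\frac12(w-z),\,\frac12(w+z)-\kappa\big)$. This covers $2\kappa-w\le z\le w$.

This establishes (16). Now divide the coefficient of $W^w$ in $P_\Gamma$ by $(Z^2-Z^{-2})^\delta$. For $w>0$, the exponent of largest modulus in the quotient is $z$ if $f=\delta$, and $\pm(\sigma w+2f-2\delta)$ otherwise. By (16) it takes each integer value congruent to $w$ modulo 2 exactly once. The quotients are thus a basis of the Laurent polynomials with such exponents. For $w=0$ they are the powers of $Z^2+Z^{-2}$, which are a basis of the symmetric ones. In particular, leading coefficients never cancel. The $P_\Gamma$ are therefore linearly independent, and each width of a linear combination is the largest corresponding width among its terms.

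Next let $P$ satisfy (i) and (ii), and have degree $w$ in $X$. If $w<\kappa$, then $X^wP|_{Y=1}$ is a polynomial of degree at most $w$ in $X^2$ with a zero of order greater than $w$ at $X=1$, so it vanishes. By (i), the coefficient of each power of $X$ in $P$ is a monomial times a polynomial in $Y^4$. Hence $Y^2-Y^{-2}$ divides $P$, and the quotient vanishes to order at least $\kappa-1$. Repeating the argument, we find that $(Y^2-Y^{-2})^\delta$ divides $P$.

The coefficient of $X^w$ in $P$ can therefore be removed by subtracting a combination of the $P_\Gamma$ of degree $w$. Only products satisfying (i) are needed, because $w$ and the exponent of $Y$ modulo 4 determine $\xi$ modulo 2. By parity, the coefficient of $X^{-w}$ is removed as well. Induction on $w$ expresses $P$ in terms of the $P_\Gamma$. If $P$ also satisfies (iii), the statement on widths shows that each term does. This proves (15).

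The third step is to show that restriction maps onto $\mathcal T(A,B,\kappa)$ whenever all $b_p\ge0$. Let $H$ be the Hessian of $c$, $T$ the Jacobian of $c$ and $H$, and $\Delta$ the discriminant. Subscripts denote polarization; for instance $T_{223}=T(l_2,l_2,l_3)$. At $c_0$ we have $H\propto x^2+y^2$, $T\propto x^3-3xy^2$ and $\Delta\ne0$.

The labels $a_p$ of these invariants come from a weight count. Take $l_p$ of weight 1 under the torus of $SL_2$. A monomial of weight zero that has degree $e$ along $(l_p\,\cdot\,)^3$ must satisfy $3e+b_p\le3(d-e)+b_q+b_r$. So every invariant lies in $I(d,a,b)$ with $a_p=\lfloor(3d+b_q+b_r-b_p)/6\rfloor$. This gives the following table, valid also with the indices permuted. Restrictions are listed up to non-zero constants.

| invariant | $d$ | $a$ | $A$ | $B$ | $\kappa$ | restriction |
|---|---|---|---|---|---|---|
| $(l_2l_3)$ | 0 | 0,0,0 | 0,1,1 | 2,1,1 | 1 | $\sin(\phi_2-\phi_3)$ |
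| $H_{23}$ | 2 | 1,1,1 | 0,1,1 | 2,1,1 | 0 | $\cos(\phi_2-\phi_3)$ |
| $c_{111}$ | 1 | 0,1,1 | 2,1,1 | 0,3,3 | 1 | $\sin3\phi_1$ |
| $T_{111}$ | 3 | 1,2,2 | 2,1,1 | 0,3,3 | 0 | $\cos3\phi_1$ |
| $c_{223}$ | 1 | 1,0,0 | 1,1,0 | 3,1,2 | 1 | $\sin(\phi_1-\phi_2)$ |
| $T_{223}$ | 3 | 2,1,1 | 1,1,0 | 3,1,2 | 0 | $\cos(\phi_1-\phi_2)$ |
| $H_{11}$ | 2 | 0,1,1 | 0,0,0 | 0,2,2 | 0 | 1 |
| $T_{123}$ | 3 | 1,1,1 | 0,0,0 | 2,2,2 | 0 | 1 |
| $\Delta$ | 4 | 2,2,2 | 0,0,0 | 0,0,0 | $-2$ | 1 |

Without changing a restriction, we can raise $A_p$ by 2 (by raising the bound $a_p$), or lower $\kappa$ by 2 (by multiplying by $\Delta$). It therefore suffices to prove the following. Take any product of sines and cosines described by an array $\Gamma$, which need not be a diagram. Let $e\in\mathbf Z_+^3$ be such that

$$b_p=m_q+m_r+3n_p+e_q+e_r-e_p\ge0\qquad(p=1,2,3).\tag{17}$$

Then the product is the restriction of an invariant with $A=A(\Gamma)$, $B=B(\Gamma)+2e$, and $\kappa$ equal to the number of sines.

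We use induction on $e_1+e_2+e_3$. If $e$ satisfies the triangle inequalities, it is a sum of permutations of $(0,1,1)$ and at most one $(1,1,1)$. We then lift the factors by the first four rows of the table, and multiply by the corresponding $H_{pp}$ and $T_{123}$. Otherwise we may suppose $e_1>e_2+e_3$, and (17) gives $m_2+m_3+n_1>0$. There are two cases.

- If $m_2+m_3>0$, remove one such factor together with one unit of $e_1$. The removed piece is lifted by $c_{223}$, $T_{223}$, $c_{332}$ or $T_{332}$. For what remains, $b_1$ is unchanged, and $b_2,b_3\ge0$ because we still have $e_1\ge e_2+e_3$.
- If $m_2=m_3=0$, expand one factor with argument $3\phi_1=(\phi_1-\phi_2)+(\phi_1-\phi_3)$ by the addition formula. In each resulting term $A(\Gamma)$ is unchanged and $B(\Gamma)$ grows by $(2,0,0)$, so $e_1$ drops by one at fixed $b$. The number of sines is unchanged or grows by two, and the latter is corrected by $\Delta$.

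In both cases the induction hypothesis applies, so restriction is onto. Combining this with (14), and iterating until some $b_p$ becomes negative, we obtain

$$M(k)=\sum_{s=0}^{\min(b_1,b_2,b_3)}\dim\mathcal T\big(A,\ B-(2s,2s,2s),\ \kappa-s\big).\tag{18}$$

By (12) and (15) this is the count (8), and the proof is complete.

We end with a few comments. For $su(3)$, the threshold levels of a triple are consecutive integers [4]. The same is true for $sp(4)$, since the second entry of the outer maximum in (5) is a concave function of $k$. It fails for $G_2$: by (8), the triple $(2,0)(2,0)(2,0)$ has threshold levels $\{4,6\}$.

Such gaps occur for every simple algebra other than $su(N)$ and $sp(2N)$. For these algebras $\theta$ is the fundamental weight of the single node $j\in J$, and $\alpha_j$ is long. Take $\lambda^{(p)}=a_p\theta$. The $U_p$ are then one-dimensional, and the invariants of the semisimple part of $G_0$ on $g_{-1}$ are generated by one quartic [15]. Under $\alpha_j^\vee-\frac12\theta^\vee$ the weights of $g_{-1}$ lie between $-\frac32$ and $\frac32$, with $E_{-\alpha_j}$ at one end. The quartic therefore has degree at most two along $E_{-\alpha_j}$. By (4) its $n$-th power corresponds to $k=a_1+a_2+a_3-2n$, and $k\ge2\max a_p$ already implies $2n\le\min a_p$. So by (3) the threshold levels are exactly the numbers

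$$k_0=a_1+a_2+a_3-2n\ \ge\ 2\max(a_1,a_2,a_3),\qquad n\in\mathbf Z_+,\tag{19}$$

each occurring once. This holds uniformly for $so(N\ge7)$, $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$.

For any $g$, the condition $d\ge0$ gives $k_0\le\frac12(\ell_1+\ell_2+\ell_3)$, in agreement with the theta level of [16]. Summing (8) over all levels gives a rule for $G_2$ tensor products which, unlike the Berenstein–Zelevinsky polytopes [17], is manifestly symmetric in the three weights.

The set counted in (8) is a finite union of polyhedral pieces with parity conditions; we do not claim that it is a single polytope. For general weights in rank three and higher, (3) reduces fusion to a problem in classical invariant theory, which we have not solved explicitly.
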